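\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{remark}[claim]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Tunneling resonances of a leaky wire and a dot:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We consider the Laplacian in $L^2(\R^d)$, $d=2,3$, with an
attractive $\delta$ interaction on a hyperplane and a point
interaction at a large distance from it. Exner and Kondej proved that
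the eigenvalue of the point interaction, if it lies in the continuum
of the guided states, turns into a resonance. We give a short proof of
their theorem, based on subtracting a single pole from the integrand
in the spectral condition. The same argument yields the leading term
of the resonance width.}
\end{quote}


\section{Introduction}

This note is concerned with the singular Schr\"odinger operator in
$L^2(\R^d)$, $d=2,3$, which corresponds to the heuristic expression
\begin{equation} \label{formal}
-\Delta-\alpha\delta(x-\Sigma)+\tilde\beta\,\delta(x-y)\,.
\end{equation}
Here $\alpha>0$, $\Sigma$ is the hyperplane $x_d=0$, and $y$ is a
point at a distance $a>0$ from it. For $d=2$ one may think of a leaky
quantum wire with a dot nearby, for $d=3$ of a surface and an impurity;
for the background see \cite{Ex1}.

The hyperplane alone supports guided states with energies starting at
$-\frac14\alpha^2$. If the point alone has a bound state above this
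threshold, the particle can escape from it by tunneling, and one
expects a resonance. That it exists for large $a$, exponentially close
to the unperturbed eigenvalue, is the main result of Exner and Kondej
\cite[Thms~4.2 and 5.4]{EK2}, announced in \cite{EK1}; see also
\cite{EIK} and \cite[Sec.~9]{Ex2}. They reduce the question to a
scalar equation of the type known from the Friedrichs model \cite{Fr},
and we use the same equation. To continue it to the second sheet they
compute boundary values from both halfplanes by integration over
contours made of five pieces, and match them by the edge-of-the-wedge
theorem. The zero is then found from the implicit function theorem at
$a=\infty$, which requires joint $C^1$ regularity in the energy and in
an exponential function of $a$. Two further arguments exclude the
upper halfplane and the real axis. We are not aware of a different
proof.

Our aim is to show that these steps can be avoided. For $d=2$ we
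subtract from the integrand in the spectral condition the pole due to
the guided mode. The subtracted term integrates to a square root,
whose continuation is obvious. The rest is analytic and real at
negative energies, and exponentially small by the maximum principle.
Rouch\'e's theorem now gives the zero, and the mean value theorem
gives the sign and the size of its imaginary part. No principal
values, boundary limits or regularity with respect to $a$ are needed.

The tools themselves are not new. Analytic removal of the surface-wave
singularity is a familiar device for Green's functions of an impedance
halfplane, cf.~\cite{DHN}, and Rouch\'e's theorem is a standard means
of locating resonances. Closest in spirit is the work of Kondej and
\'Slipko \cite{KS} on a soft waveguide with a distant trap given by a
Kato class measure, a setting which does not include point
interactions. They continue the resolvent by splitting off the
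transverse bound states, and derive Fermi's golden rule for the width.
Our subtraction is a scalar version of that splitting, and our width
formulae are the golden rule for the operator (\ref{formal}).

To keep the text self-contained, we derive in Sec.~\ref{s:ham} the
spectral condition for $d=2$. The proof proper is given in
Secs.~\ref{s:cont} and \ref{s:zero}; in Sec.~\ref{s:pole} we check in
addition that the zero is a pole of the continued resolvent. The
changes needed for $d=3$ are described in Sec.~\ref{s:3d}. No result
of \cite{EK1,EK2} is used in the proofs.


\section{The two-dimensional Hamiltonian} \label{s:ham}

We put $\tau:=\frac12\alpha$ and $y=(0,a)$. Square roots and
logarithms always mean the principal branch, and
$\langle f,h\rangle:=\int fh\,\D x$ is the bilinear pairing.

\subsection{The line alone}

Let $T_\alpha$ be the operator $-\D^2/\D t^2$ in $L^2(\R)$ with the
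condition $f'(0+)-f'(0-)=-\alpha f(0)$ at the origin. Recall from
\cite[Sec.~I.3.1]{AGHH} that its spectrum consists of $[0,\infty)$ and
the simple eigenvalue $-\tau^2$ with the normalized eigenfunction
$\chi(t)=\tau^{1/2}\e^{-\tau|t|}$, and that $(T_\alpha+w^2)^{-1}$ has
for $\re w>0$, $w\neq\tau$, the kernel
$$
\frac{\e^{-w|t-t'|}}{2w}+\frac{\tau\,\e^{-w(|t|+|t'|)}}{2w(w-\tau)}\,.
$$
The Hamiltonian of the line is
$H_\alpha:=-\partial_{x_1}^2\otimes I+I\otimes T_\alpha$; we denote its
resolvent by $R_\alpha(z)$. Functions from $D(H_\alpha)$ are locally
$W^{2,2}$ away from $\Sigma$, hence continuous at $y$. Fourier
transformation in $x_1$ gives
$(R_\alpha(z)h)(y)=\langle v_z,h\rangle$ for
$z\in\C\setminus[-\tau^2,\infty)$, where $v_z\in L^2(\R^2)$ is
$$
v_z(x)=\frac{1}{2\pi}K_0(\sqrt{-z}\,|x-y|)+\frac{1}{2\pi}\int_\R
\frac{\tau\,\e^{ipx_1-w(|x_2|+a)}}{2w(w-\tau)}\,\D p\,,\quad
w:=\sqrt{p^2-z}\,.
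$$
We have $\overline{v_z}=v_{\bar z}$, and by the resolvent identity
\begin{equation} \label{resid}
v_z-v_{z'}=(z-z')R_\alpha(z)v_{z'}\,.
\end{equation}
The Macdonald function satisfies $K_0(t)=-\ln\frac t2+\psi(1)+o(1)$ as
$t\to0$, with $-\psi(1)$ being Euler's constant. Thus for $x\to y$
\begin{equation} \label{local}
v_z(x)=-\frac{1}{2\pi}\ln|x-y|
-\frac{1}{2\pi}\Big(\ln\frac{\sqrt{-z}}{2}-\psi(1)\Big)+\phi_a(z)+o(1)\,,
\end{equation}
where
\begin{equation} \label{phi}
\phi_a(z):=\frac{1}{2\pi}\int_\R F_a\big(\sqrt{p^2-z}\big)\,\D p\,,
\qquad F_a(w):=\frac{\tau\,\e^{-2aw}}{2w(w-\tau)}\,.
\end{equation}

\subsection{Adding the point interaction}

Given $\beta\in\R$, let $H_{\alpha,\beta}$ act as $-\Delta$ outside
$\Sigma\cup\{y\}$ on the functions $f=f_0+qv_z$, with
$f_0\in D(H_\alpha)$ and $q\in\C$, which satisfy
\begin{equation} \label{bc}
f(x)=q\Big(-\frac{1}{2\pi}\ln|x-y|+\beta\Big)+o(1)
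\quad\text{as}\quad x\to y\,.
\end{equation}
This is the usual boundary condition of a point interaction, the same
as in \cite{EK2}. By (\ref{resid}) the domain does not depend on $z$,
and we have $(H_{\alpha,\beta}-z)f=(H_\alpha-z)f_0$. Put
$$
\varsigma_\beta:=2\,\e^{-2\pi\beta+\psi(1)}\,,\qquad
\epsilon_\beta:=-\varsigma_\beta^2\,;
$$
the latter is the eigenvalue of the point interaction in the absence
of the line. In view of (\ref{local}), condition (\ref{bc}) reads
$f_0(y)=q\,d_a(z)$, where
\begin{equation} \label{det}
d_a(z):=s_\beta(z)-\phi_a(z)\,,\qquad
s_\beta(z):=\frac{1}{4\pi}\ln\frac{z}{\epsilon_\beta}\,.
\end{equation}

\begin{proposition} \label{krein}
The operator $H_{\alpha,\beta}$ is self-adjoint. For $\im z\ne0$ we
have $d_a(z)\neq0$ and
\begin{equation} \label{resolv}
(H_{\alpha,\beta}-z)^{-1}=R_\alpha(z)
+d_a(z)^{-1}\langle v_z,\cdot\rangle\,v_z\,.
\end{equation}
\end{proposition}
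\begin{proof}
Evaluating (\ref{resid}) with $z'=\bar z$ at the point $y$ we get
$\im d_a(z)=-\|v_z\|^2\,\im z\neq0$. Hence $(H_{\alpha,\beta}-z)f=h$
has a unique solution, given by $f_0=R_\alpha(z)h$ and
$q=\langle v_z,h\rangle/d_a(z)$, which proves (\ref{resolv}). The
adjoint of the right-hand side is obtained by replacing $z$ with
$\bar z$, so $H_{\alpha,\beta}$ is self-adjoint.
\end{proof}


\section{Resonances}

We are going to continue $d_a$ from the upper halfplane through the
interval $(-\tau^2,0)$. It suffices to work in the strip
$$
S:=\{z\in\C:\,-\tau^2<\re z<0\}\,,
$$
whose lower half $\Omega_-:=\{z\in S:\,\im z<0\}$ represents a part of
the second sheet. Since $s_\beta$ is holomorphic in $S$, only $\phi_a$
needs attention.

\subsection{Continuation to the second sheet} \label{s:cont}

\begin{lemma} \label{cont}
The function $\phi_a$ extends from the upper half of $S$ to a
holomorphic function on $S$, denoted by the same symbol. For each
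compact $K\subset S$ there is a constant $C$ such that
\begin{equation} \label{bound}
|\phi_a(z)|\le C\,\e^{-2a\sqrt{-\re z}}\quad\text{for}\quad
z\in K\,,\; a\ge1\,,
\end{equation}
and furthermore,
\begin{equation} \label{imphi}
\im\phi_a(\lambda)=\frac{\alpha\,\e^{-\alpha a}}{4\sqrt{\lambda+\tau^2}}
\quad\text{for}\quad\lambda\in(-\tau^2,0)\,.
\end{equation}
\end{lemma}
\begin{proof}
The function
$$
r_a(w):=F_a(w)-\frac{\tau\,\e^{-\alpha a}}{w^2-\tau^2}
$$
is holomorphic for $\re w>0$, because the residues at $w=\tau$ cancel.
For $\im z>0$ we use $\int_\R(p^2-k^2)^{-1}\D p=i\pi/k$ with
$k=\sqrt{z+\tau^2}$ to write
\begin{equation} \label{split}
\phi_a(z)=\frac{i\alpha\,\e^{-\alpha a}}{4\sqrt{z+\tau^2}}
+\frac{1}{2\pi}\int_\R r_a\big(\sqrt{p^2-z}\big)\,\D p\,.
\end{equation}
The first term is holomorphic in $S$ and obeys (\ref{bound}), since
$2\sqrt{-\re z}<\alpha$ there. To deal with the second one, take
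$\sigma\in(0,\tau)$. For $\re w\ge\sigma$ we claim that
\begin{equation} \label{maxp}
|w^2r_a(w)|=\bigg|\frac{\tau w}{w-\tau}
\bigg(\frac{\e^{-2aw}}{2}-\frac{w\,\e^{-2a\tau}}{w+\tau}\bigg)\bigg|
\le\frac{3\tau^2}{\tau-\sigma}\,\e^{-2a\sigma}\,.
\end{equation}
Indeed, if $|w-\tau|\ge\tau-\sigma$, the modulus of the first factor is
at most $2\tau^2/(\tau-\sigma)$ and that of the second at most
$\frac32\e^{-2a\sigma}$. In the remaining disc, which lies in the
halfplane $\re w\ge\sigma$, the inequality follows from the maximum
principle.

If $\re z\le-\sigma^2$, then $w=\sqrt{p^2-z}$ satisfies
$\re(w^2)\ge p^2+\sigma^2$, hence $\re w\ge\sigma$ and
$|w|^2\ge p^2+\sigma^2$. The integrand in (\ref{split}) is therefore
majorized by the right-hand side of (\ref{maxp}) times
$(p^2+\sigma^2)^{-1}$. Consequently, the integral is holomorphic in
$S$, and the choice $\sigma=\sqrt{-\re z}$ gives (\ref{bound}). For
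real $z$ the integral is real, which gives (\ref{imphi}).
\end{proof}

\subsection{The second-sheet zero} \label{s:zero}

By the lemma, $\eta_a:=s_\beta-\phi_a$ is the analytic continuation of
$d_a$ to $S$. As in \cite{EK2} we measure the distance by the parameter
$$
b:=\e^{-a\varsigma_\beta}\,.
$$
The first part of the next statement is \cite[Thm.~4.2]{EK2}, where
$\eta_a(z)$ is also written as $\tilde\eta(b,z)$.

\begin{theorem} \label{main}
Let $\epsilon_\beta>-\frac14\alpha^2$. If $b>0$ is sufficiently small,
$\eta_a$ has a zero $z(b)=\mu(b)+i\nu(b)\in\Omega_-$, and as $b\to0$,
\begin{equation} \label{asym}
\mu(b)=\epsilon_\beta+\OO(b)\,,\qquad\nu(b)=\OO(b)\,,\qquad\nu(b)<0\,.
\end{equation}
This zero is simple, and it is the only one in a fixed neighbourhood
of $\epsilon_\beta$. Moreover,
\begin{equation} \label{sharp}
\mu(b)=\epsilon_\beta+\OO(b^2)\,,\qquad
\nu(b)=-\frac{\pi\alpha|\epsilon_\beta|\,\e^{-\alpha a}}
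{\sqrt{\epsilon_\beta+\frac14\alpha^2}}\,\big(1+\OO(b)\big)\,.
\end{equation}
\end{theorem}
\begin{proof}
Fix a closed disc $U\subset S$ centered at $\epsilon_\beta$ in which
$\re z\le\frac14\epsilon_\beta$. Then $\sup_U|\phi_a|=\OO(b)$ by
(\ref{bound}). The only zero of $s_\beta$ in $U$ is the simple one at
$\epsilon_\beta$, so $|s_\beta(z)|\ge c|z-\epsilon_\beta|$ holds in $U$
with some $c>0$. By Rouch\'e's theorem, $\eta_a$ has for small $b$
exactly one zero $z(b)=\mu+i\nu$ in $U$, counting multiplicity, and
\begin{equation} \label{dist}
c\,|z(b)-\epsilon_\beta|\le|s_\beta(z(b))|=|\phi_a(z(b))|=\OO(b)\,.
\end{equation}
Next we apply the mean value theorem to $t\mapsto\im\eta_a(\mu+it)$.
Since $s_\beta(\mu)$ is real, we get
$$
\im\phi_a(\mu)=\im\eta_a(\mu+i\nu)-\im\eta_a(\mu)
=\nu\,\re\eta_a'(\zeta)
$$
for some $\zeta$ on the segment joining $\mu$ and $z(b)$. As
$\zeta=\epsilon_\beta+\OO(b)$, Cauchy's estimate in $U$ gives
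$\phi_a'(\zeta)=\OO(b)$, and therefore
\begin{equation} \label{golden}
\nu=\frac{\im\phi_a(\mu)}{s_\beta'(\epsilon_\beta)+\OO(b)}\,.
\end{equation}
The numerator is positive by (\ref{imphi}), while
$s_\beta'(\epsilon_\beta)=(4\pi\epsilon_\beta)^{-1}<0$. Thus $\nu<0$
for small $b$, and (\ref{asym}) is proved.

The second formula in (\ref{sharp}) is (\ref{golden}) combined with
(\ref{imphi}). Finally, $a\sqrt{-\mu}=a\varsigma_\beta+\OO(ab)$ and
$ab\to0$, so by (\ref{bound}) the right-hand side of (\ref{dist}) is
in fact $\OO(b^2)$.
\end{proof}

\begin{remark} \label{norm}
{\rm The function (\ref{phi}) agrees with that of \cite{EK1} and of
\cite[eq.~(3.8)]{EK2}. In the arXiv version of \cite{EK2}, whose
numbering we follow, it is written with an additional factor $\frac12$
in Sec.~4, and its three-dimensional counterpart with a factor $4$.
This does not matter for (\ref{asym}): our proof applies unchanged to
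any fixed positive multiple of $\phi_a$, and only the constant in the
formula for $\nu(b)$ is multiplied accordingly.}
\end{remark}

\subsection{The pole of the resolvent} \label{s:pole}

The proof of the theorem is complete. For its interpretation, let us
verify that the other ingredients of (\ref{resolv}) can be continued
too, and that they do not cancel the singularity.

\begin{proposition} \label{pole}
For compactly supported $f,h\in L^2$ the function
$z\mapsto\langle f,(H_{\alpha,\beta}-z)^{-1}h\rangle$ extends
meromorphically from the upper half of $S$ to $S$. For a suitable
choice of $f,h$ it has a pole at $z(b)$.
\end{proposition}
\begin{proof}
Let $P$ be the orthogonal projection onto $L^2(\R)\otimes\chi$ and
$Q:=I-P$. On the range of $Q$ we have $H_\alpha\ge0$, so
$R_\alpha(z)Q$ extends holomorphically to $S$. By (\ref{resid}) the
same is true of $Qv_z=Qv_i+(z-i)R_\alpha(z)Qv_i$. The operator
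$R_\alpha(z)P$ has the kernel
\begin{equation} \label{guided}
\frac{i}{2k}\,\e^{ik|x_1-x_1'|}\,\chi(x_2)\chi(x_2')\,,\qquad
k=\sqrt{z+\tau^2}\,,
\end{equation}
which is holomorphic in $S$, and $Pv_z$ is its value at $x'=y$. Hence
$\langle f,R_\alpha(z)h\rangle$ and $\langle v_z,h\rangle$ extend
holomorphically to $S$, and (\ref{resolv}) gives the first claim.

Take $\varphi\in C_0^\infty(\R^2\setminus\Sigma)$ with $\varphi(y)=1$.
The identity $\langle v_z,(-\Delta-z)\varphi\rangle=1$ holds for
$\im z>0$, and by continuation in all of $S$. For
$f=h=(-\Delta-z(b))\varphi$ the residue at $z(b)$ is thus
$1/\eta_a'(z(b))\neq0$.
\end{proof}


\section{Three dimensions: a plane and a point} \label{s:3d}
 
Now $\Sigma$ is a plane and $y=(0,0,a)$. The Fourier variable $p$ runs
through $\R^2$, the first term of $v_z$ becomes
$\e^{-\kappa|x-y|}/(4\pi|x-y|)$ with $\kappa:=\sqrt{-z}$, and the
logarithmic term in (\ref{bc}) is replaced by $(4\pi|x-y|)^{-1}$.
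Proposition~\ref{krein} holds with the same proof, where now
$d_a=s_\beta-\phi_a$ with
$$
s_\beta(z)=\beta+\frac{\kappa}{4\pi}\,,\qquad
\phi_a(z)=\frac{1}{2\pi}\int_0^\infty F_a\big(\sqrt{p^2-z}\big)\,p\,\D p\,.
$$
The point alone has a bound state if $\beta<0$. In that case we put
$\varsigma_\beta:=-4\pi\beta$, and as before
$\epsilon_\beta:=-\varsigma_\beta^2$ and $b:=\e^{-a\varsigma_\beta}$.

\begin{lemma} \label{cont3}
Lemma~\ref{cont} remains valid for $d=3$ if (\ref{imphi}) is replaced
by $\im\phi_a(\lambda)=\frac18\alpha\,\e^{-\alpha a}$.
\end{lemma}
\begin{proof}
For $z<-\tau^2$ we pass to the variable $w$ and obtain
$$
\phi_a(z)=\frac{\tau}{4\pi}\int_\kappa^\infty
\frac{\e^{-2aw}}{w-\tau}\,\D w
=\frac{\tau\,\e^{-\alpha a}}{4\pi}\,E_1(-u)\,,\qquad
u:=2a(\tau-\kappa)\,.
$$
The exponential integral is given for $\xi\notin(-\infty,0]$ by
$E_1(\xi)=\psi(1)-\ln\xi+\int_0^1(1-\e^{-t\xi})\,t^{-1}\D t$, see
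\cite[Sec.~6.2]{NIST}. By analyticity, the expression of $\phi_a$
through $E_1$ holds also for $\im z>0$. There we have $\im u>0$, so
$\ln(-u)=\ln u-i\pi$ and
$$
\phi_a(z)=\frac{\tau\,\e^{-\alpha a}}{4\pi}
\bigg(i\pi+\psi(1)-\ln u-\int_0^1\frac{\e^{tu}-1}{t}\,\D t\bigg)\,.
$$
The right-hand side is holomorphic in $S$, since $u\notin(-\infty,0]$
there. For $z\in(-\tau^2,0)$ we have $u>0$, which gives the imaginary
part.

To get (\ref{bound}), put $\sigma:=\sqrt{-\re z}$ and
$u_0:=2a(\tau-\sigma)>0$. Then $\re u\le u_0$, hence
$|\e^{tu}-1|\le t|u|\e^{tu_0}$, and the modulus of the integral is at
most $\e^{u_0}|\tau-\kappa|/(\tau-\sigma)$. The other terms in the
bracket are $\OO(1+\ln a)=\OO(\e^{u_0})$, uniformly for $z\in K$ and
$a\ge1$. It remains to note that $\e^{-\alpha a+u_0}=\e^{-2a\sigma}$.
\end{proof}

This allows us to recover \cite[Thm.~5.4]{EK2}, again in a sharper
form.

\begin{theorem}
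Let $d=3$, $\beta<0$ and $\epsilon_\beta>-\frac14\alpha^2$. For all
sufficiently large $a$ the resolvent of $H_{\alpha,\beta}$, continued
in the sense of Proposition~\ref{pole}, has a pole at a point
$\mu+i\nu\in\Omega_-$, where
$$
\mu=\epsilon_\beta+\OO(b^2)\,,\qquad
\nu=-\pi\alpha\varsigma_\beta\,\e^{-\alpha a}\big(1+\OO(b)\big)\,.
$$
\end{theorem}
\begin{proof}
The function $s_\beta$ is again holomorphic in $S$, real at real
points, and vanishes only at $\epsilon_\beta$, with
$s_\beta'(\epsilon_\beta)=-(8\pi\varsigma_\beta)^{-1}<0$. Hence the
proof of Theorem~\ref{main} applies, with Lemma~\ref{cont3} in place of
Lemma~\ref{cont}, and (\ref{golden}) gives the stated value of $\nu$.
In the proof of Proposition~\ref{pole} the longitudinal factor in
(\ref{guided}) is replaced by $\frac i4H_0^{(1)}(k\rho)$, where $\rho$
is the distance along the plane. This function is also holomorphic in
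$S$ and locally square integrable, so the argument is unchanged.
\end{proof}


\end{document}
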